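\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\liegl}{\mathfrak{gl}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Sym}{Sym}

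\begin{document}

\title{\bfseries The Alon--Tarsi conjecture beyond the orders $p\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\AT(n)$ be the number of even Latin squares of order $n$ minus the number of odd ones. Up to a nonzero factor, it is a coefficient of the wreath determinant. The Alon--Tarsi conjecture says that $\AT(n)\ne0$ for even $n$. It is known for $n=p\pm1$ with $p$ an odd prime, and the first open order has been $26$. For every even $n\ge8$ and every prime $p$ with $n/2<p\le n-3$, we express $\AT(n)$ modulo $p^4$ as a signed count of arrays with only $n-p+1$ rows. For $n=p+3$, a case proposed by Drisko, we evaluate this count and obtain
\[
\AT(p+3)\equiv(-1)^{\frac{p+1}2}\,72\,p^3\Bigl(4\sum_{j=0}^{p-1}\frac{j!}{6^j}-5\Bigr)\pmod{p^4}\qquad(p\ge5).
\]
Hence the conjecture holds in order $p+3$ whenever the last factor is nonzero modulo $p$. In particular, the Alon--Tarsi conjecture, and with it Rota's basis conjecture in characteristic zero, holds for all even $n\le92$.

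\smallskip\noindent{\bfseries 2020 Mathematics Subject Classification:} 05B15, 15A72, 05E10, 11A07.
\end{abstract}

\tableofcontents

\section{Away from the neighbours of a prime}

The coefficients of the determinant are the signs of permutations, and none of them is zero. In their study of singular $\alpha$-determinants, Kimoto and Wakayama \cite{KW} introduced the wreath determinant, and called its coefficients the $(n,k)$-signs. These are the values of a zonal spherical function on $\sym{kn}$, and they are also, up to normalization, the coefficients of the $k$-th power of the determinant. Unlike ordinary signs they may vanish, and it is difficult to decide when they do.

One case of this problem is well known. A Latin square is even or odd according to the product of the signs of its rows and columns. If $\AT(n)$ denotes the number of even Latin squares of order $n$ minus the number of odd ones, then
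\begin{equation}\label{eq:AT}
(-1)^{\binom n2}\AT(n)=\text{the coefficient of }\prod_{i,j=1}^n x_{ij}\text{ in }\det(x_{ij})^n
\end{equation}
(see \cite{J,G}). For odd $n\ge3$ this number is zero. Alon and Tarsi \cite{AT} conjectured that it is nonzero for every even $n$. The conjecture implies Rota's basis conjecture for $n$-dimensional vector spaces of characteristic zero \cite{HR,O}. It is equivalent to a special case of the Hadamard--Howe conjecture on plethysms \cite{KL}, and Kimoto \cite{K} has formulated it as the nonvanishing of one value of the spherical function of \cite{KW}.

Two families of orders are known. For an odd prime $p$, Drisko \cite{D1} proved that
\begin{equation}\label{eq:Drisko}
\AT(p+1)\equiv(-1)^{\frac{p+1}2}p^2\pmod{p^3},
\end{equation}
and Glynn \cite{G} proved that $p$ does not divide $\AT(p-1)$. The smallest even number not covered is $26$; see the survey \cite{FM}. (The assertion about the orders $2^rp$ in \cite{D2} depends on a doubling step from \cite{Z} which is regarded as unproved; see \cite{G,SW}.) Drisko asked whether a congruence like \eqref{eq:Drisko} exists in other orders, among them $p+3$. Stones and Wanless \cite{SW} showed that the same modulus cannot work, since $p^3$ divides $\AT(p+3)$. The next digit is hard to reach by counting orbits. A Sylow $p$-subgroup of the group permuting rows, columns and symbols has order $p^3$, so that modulo $p^4$ even the Latin squares without any symmetry contribute. This leads to the following question.

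\medskip
\begin{center}\itshape
Can one compute $\AT(n)$ modulo $p^4$ when $n$ is not adjacent to $p$?
\end{center}
\medskip

We show that this computation reduces to an enumeration of arrays with few rows. Let $n$ be even, let $p$ be a prime with $n/2<p\le n-3$, and put $k=n-p+1$. Our general result (Theorem \ref{thm:general}) is
\[
\AT(n)\equiv(-1)^{\frac{p+1}2}\,\frac{((k-2)!!)^2\,(k-4)!}{(k-1)^k}\;p^3\,\Lambda_{n,k}\pmod{p^4},
\]
where $\Lambda_{n,k}$ is a weighted signed count of $k\times n$ arrays which are Latin except in three columns. By Bertrand's postulate such a prime exists for every even $n\ge8$, and by \cite{BHP} one can take $k=O(n^{0.525})$. For $k=4$ we evaluate $\Lambda_{n,k}$ and answer Drisko's question for the order $p+3$ (Theorem \ref{thm:p+3}):
\begin{equation}\label{eq:main}
\AT(p+3)\equiv(-1)^{\frac{p+1}2}\,72\,p^3\,(4K_p-5)\pmod{p^4},\qquad K_p:=\sum_{j=0}^{p-1}\frac{j!}{6^j}.
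\end{equation}
Thus the conjecture in order $p+3$ follows from a test requiring $O(p)$ operations in $\F_p$. It settles the orders $26$, $34$, $50$, $56$, $64$, $76$, $86$ and $92$, and therefore all even orders up to $92$ (Corollary \ref{cor:92}). Both congruences are unconditional. We do not prove that $4K_p\not\equiv5\pmod p$ for infinitely many $p$, and the full conjecture remains open.

The proof extracts the three factors $p$ one at a time, so that the remaining calculation takes place in $\F_p$. Section \ref{sec:signs} supplies two of them. One comes from a commutation relation for Cayley's operator. The other comes from the observation that Glynn's congruence holds modulo $p^2$ on polynomials which are symmetric in $p$ rows. The third is found in Section \ref{sec:reduction}, where the invariant theory of binary forms gives an exact formula for $\AT(n)$ as $\binom n{n/2}$ times a quantity attached to matrices of size $n-2$. This formula also shows that the conjecture in order $n$ is equivalent to
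\[
\det(X)^n\in\U(\liegl_{n-2})\cdot\per(X)^n,
\]
an instance of the problem on cyclic modules generated by powers of $\alpha$-determinants raised in \cite{KW} and studied in \cite{KMW}. What remains after the extraction is a bordered hyperdeterminant, introduced in Section \ref{sec:hyper}. We prove the general congruence in Section \ref{sec:general} and treat the order $p+3$ in Section \ref{sec:p+3}. In the Appendix we show that $\Lambda_{n,k}$ can be computed in polynomial time for each fixed $k$.

Several ingredients have predecessors. Glynn's congruence is quoted from \cite{G}, and the use of a cyclic group of order $p$ goes back to \cite{D1}. Berndsen \cite{B} obtained a congruence in the odd orders $p+2$ for Zappa's variant \cite{Z} of the conjecture. The device of summing over $p-1$ of the factors of $\det^n$ and retaining the other $n-p+1$ is used by Ercan \cite{E} for a version of Rota's conjecture in which each vector occurs twice. Our evaluation for $k=4$ is modelled on the fourth moment of a random determinant \cite{NRR}. For related congruences on one-factorizations of complete graphs, see \cite{Ja}.

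\subsection*{Conventions}

We put $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\dotsb(n-k+1)$. The letter $p$ denotes an odd prime, and congruences between rational numbers are understood in $\Z_{(p)}$. The coefficient of a monomial $x^\beta$ in a polynomial $F$ is written $[x^\beta]F$.

For a matrix of variables $X=(x_{ij})_{1\le i,j\le r}$ we denote the $i$-th row by $x_i$, and put
\[
\partial_i=\Bigl(\frac{\partial}{\partial x_{i1}},\dots,\frac{\partial}{\partial x_{ir}}\Bigr),\qquad
\Omega=\det\Bigl(\frac{\partial}{\partial x_{ij}}\Bigr)_{1\le i,j\le r}.
\]
For a matrix $M=(m_{ij})$ of nonnegative integers, $X^M=\prod x_{ij}^{m_{ij}}$ and $M!=\prod m_{ij}!$. We write $\mathcal M_{r,k}$ for the set of such $r\times r$ matrices whose row and column sums all equal $k$. For forms $F,G$ of the same degree, the number $F(\partial)G$ is symmetric in $F$ and $G$, and this pairing is positive definite on real forms.

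The contraction of an element $\theta$ of an exterior algebra by a linear form $\lambda$ is denoted by $\iota_\lambda\theta$.

\section{The $(n,k)$-signs and Cayley's operator}\label{sec:signs}

For $M\in\mathcal M_{r,k}$ put
\[
w(M):=\Omega^kX^M=M!\,[X^M]\det(X)^k .
\]
If $F(X)$ is homogeneous of degree $k$ in each row, then
\begin{equation}\label{eq:Omega}
\Omega^kF=\sum_{M\in\mathcal M_{r,k}}w(M)\,[X^M]F .
\end{equation}

\begin{rem}
Let $f:[kr]\to[r]$ have fibres of size $k$, and let $m_{ij}$ be the number of $l\in[k]$ with $f((i-1)k+l)=j$. Comparing coefficients in \cite[(7.1)]{KW} shows that the $(r,k)$-sign of $f$ is $k^{-kr}w(M)$. The terms contributing to this coefficient need not all have the same sign, contrary to the statement of \cite[Corollary 7.2]{KW}: they cancel for the all-one matrix of size $3$. We shall work directly with $w(M)$.
\end{rem}

We recall Glynn's theorem, which holds for matrices of every size $r$.

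\begin{thm}[Glynn \cite{G}]\label{thm:Glynn}
If $M\in\mathcal M_{r,p-1}$, then $w(M)\equiv(-1)^r\pmod p$. \qed
\end{thm}

In the presence of symmetry it gives one more digit.

\begin{lem}\label{lem:p2}
Let $r\ge p$, and let $F\in\Z[X]$ be homogeneous of degree $p-1$ in each row. Suppose that $F$ is invariant under a cyclic permutation of $p$ of the rows. Then, with $\eta=(\eta_1,\dots,\eta_r)$,
\[
\Omega^{p-1}F\equiv(-1)^r\,[(\eta_1\dotsb\eta_r)^{p-1}]\,F(\eta,\dots,\eta)\pmod{p^2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:Omega}, the difference of the two sides is
\[
\sum_{M\in\mathcal M_{r,p-1}}\bigl(w(M)-(-1)^r\bigr)[X^M]F .
\]
Every term is divisible by $p$ by Theorem \ref{thm:Glynn}. The terms are constant on the orbits of the cyclic group, since $F$ and $\det^{p-1}$ are invariant. A matrix fixed by this group would have $p$ equal nonzero rows, and hence a column sum at least $p$. So every orbit in $\mathcal M_{r,p-1}$ has length $p$, and the claim follows.
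\end{proof}

For a linear form $\ell$ in $r$ variables, let $\Omega_\ell$ be the operator obtained from $\Omega$ by replacing its first row $\partial_1$ with the coefficients of $\ell$. It involves only $\partial_2,\dots,\partial_r$.

\begin{lem}\label{lem:commute}
Let $1\le k\le n$, let $\ell_1,\dots,\ell_k$ be linear forms, and let $H(X)$ be homogeneous of degree $n-k$ in $x_1$. Then
\[
\Omega^n\bigl(\ell_1(x_1)\dotsb\ell_k(x_1)H\bigr)=(n)_k\;\Omega^{n-k}\,\Omega_{\ell_1}\dotsb\Omega_{\ell_k}H .
\]
\end{lem}

\begin{proof}
The commutator of $\Omega$ with multiplication by $\ell(x_1)$ is $\Omega_\ell$, which commutes with $\Omega$. Hence
\[
\Omega^s(\ell(x_1)F)=s\,\Omega^{s-1}\Omega_\ell F+\ell(x_1)\,\Omega^sF.
\]
The last term vanishes if $F$ has degree $s-1$ in $x_1$. Apply this for $s=n,n-1,\dots,n-k+1$.
\end{proof}

\section{Reduction of the size by binary invariants}\label{sec:reduction}

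From now on $n=2m\ge4$ and $r=n-2$. Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$, with dual basis $e_1^*,\dots,e_n^*$. Put
\[
z_1=e_1^*+\dots+e_m^*,\qquad z_2=e_{m+1}^*+\dots+e_n^*,\qquad W=\ker z_1\cap\ker z_2 .
\]
The vectors $e_j-e_m$ $(1\le j<m)$ and $e_j-e_n$ $(m<j<n)$ form a basis of $W$. Let $Y_0$ be the $r\times n$ matrix having these vectors as rows. We write the points of $W$ as $\xi=\eta Y_0$, and put
\[
\ell_j(\eta)=(\eta Y_0)_j,\qquad P=\ell_1\dotsb\ell_n,\qquad
I_n:=\Omega^n\prod_{i=1}^rP(x_i).
\]
Thus $P$ is the restriction to $W$ of the monomial $\pi(\xi):=\xi_1\dotsb\xi_n$, and $I_n$ is an integer.

\begin{thm}\label{thm:reduction}
For every even $n=2m\ge4$, one has
\[
\AT(n)=\binom nm\,I_n .
\]
\end{thm}

\begin{proof}
Let $X'$ and $Z$ be matrices of variables of sizes $r\times n$ and $2\times n$, and put
\[
G(Z)=\Bigl[\prod_{i,j}x'_{ij}\Bigr]\det\begin{pmatrix}X'\\Z\end{pmatrix}^{\!n}.
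\]
This polynomial has degree $2$ in each column of $Z$ and is invariant under $SL_2$. It is symmetric in the columns because $n$ is even. The polynomials with these three properties form the space $\Sym^n(\Sym^2\C^2)^{SL_2}$. This space has dimension one, since the invariants of a binary quadratic form are the polynomials in its discriminant.

Write $\prod_j(z_{1j}s+z_{2j}t)=\sum_if_is^it^{n-i}$. The quadratic (apolar) invariant of this binary form,
\[
q(Z)=\sum_{i=0}^n(-1)^i\,i!\,(n-i)!\,f_if_{n-i},
\]
has the same three properties. The coefficient of $\prod_jz_{1j}z_{2j}$ in $f_if_{n-i}$ is $\binom ni$, so its coefficient in $q$ is $n!$. Its coefficient in $G$ is $(-1)^m\AT(n)$ by \eqref{eq:AT}. Therefore
\begin{equation}\label{eq:Gq}
G(Z)=\frac{(-1)^m\AT(n)}{n!}\,q(Z).
\end{equation}
Let $Z_0$ have the rows $z_1,z_2$. Its binary form is $s^mt^m$, so $q(Z_0)=(-1)^mm!^2$ and $G(Z_0)=\AT(n)/\binom nm$.

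It remains to show that $G(Z_0)=I_n$. Subtracting the $m$-th column from the columns $j<m$, and the $n$-th column from the columns $m<j<n$, we get
\[
\det\begin{pmatrix}X'\\Z_0\end{pmatrix}=\pm\det(X'\,\tp{Y_0}).
\]
On functions of $X=X'\,\tp{Y_0}$, the operator $\partial/\partial x'_{ij}$ acts as $\ell_j(\partial_i)$. Hence $G(Z_0)=\prod_iP(\partial_i)\det(X)^n$. This equals $I_n$ by the symmetry of the pairing.
\end{proof}

\begin{ex}
For $n=4$ we have $P=\eta_1^2\eta_2^2$ and $I_4=2!^4\binom42=96$. The theorem gives $\AT(4)=576$, in accordance with the fact that all $576$ Latin squares of order $4$ are even.
\end{ex}

As in \cite{KW}, let $GL_r$ act on polynomials by $(g\cdot F)(X)=F(\tp gX)$. The following consequence will not be needed later.

\begin{cor}
Let $n\ge4$ be even, and let $X$ have size $r=n-2$. Then $\AT(n)\ne0$ if and only if $\det(X)^n\in\U(\liegl_r)\cdot\per(X)^n$.
\end{cor}

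\begin{proof}
For an $r\times n$ matrix $Y$ put $\Phi(Y)=\Omega^n\prod_{i,j}(XY)_{ij}$. As in the preceding proof, $\Phi(Y)$ is the coefficient of $\prod x'_{ij}$ in $\det(X'\,\tp Y)^n$. If $Y$ has rank $r$ and the rows of $Z$ span its kernel, then $\det(X'\,\tp Y)$ is a nonzero multiple of $\det\binom{X'}{Z}$, so $\Phi(Y)$ is a nonzero multiple of $G(Z)$. Every $Z$ of rank two occurs in this way. By \eqref{eq:Gq}, $\Phi\ne0$ if and only if $\AT(n)\ne0$.

The pairing of $\prod(XY)_{ij}$ and $\prod(\widetilde XY)_{ij}$, regarded as forms in $Y$, is $\per(X\,\tp{\widetilde X})^n$. Applying $\Omega^n$ in $X$ and in $\widetilde X$, we obtain
\[
\Phi(\partial)\Phi=(\Omega^n\per^n)\,(\Omega^n{\det}^n).
\]
Since $\Omega^n\det^n>0$, we have $\Phi\ne0$ if and only if $\Omega^n\per^n\ne0$. Finally, on forms of degree $rn$ the functional $\Omega^n$ transforms by the character $\det^n$, and the isotypic component of this character is $\C\cdot\det(X)^n$. By complete reducibility, the cyclic module contains $\det(X)^n$ exactly when $\Omega^n$ does not annihilate its generator.
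\end{proof}

\section{Basic properties of bordered hyperdeterminants}\label{sec:hyper}

Let $k\ge2$ be even, and let $T$ be a symmetric $k$-linear form on a free module $L$ over a commutative ring. For $\theta_a=y^a_1\wedge\dots\wedge y^a_d$ $(a\in[k])$, consider Cayley's first hyperdeterminant
\[
T^{\wedge d}(\theta_1,\dots,\theta_k):=\sum_{\sigma_2,\dots,\sigma_k\in\sym d}\sgn(\sigma_2\dotsb\sigma_k)\prod_{i=1}^dT(y^1_i,y^2_{\sigma_2(i)},\dots,y^k_{\sigma_k(i)}).
\]
Identify $\theta_a$ with the alternating tensor $\sum_\sigma\sgn(\sigma)\,y^a_{\sigma(1)}\otimes\dots\otimes y^a_{\sigma(d)}$. Since $k$ is even,
\begin{equation}\label{eq:full}
d!\;T^{\wedge d}(\theta_1,\dots,\theta_k)=T^{\otimes d}(\theta_1,\dots,\theta_k),
\end{equation}
where on the right the $i$-th copy of $T$ is applied to the $i$-th tensor factors. It follows that the defining sum is alternating in each family $y^a_1,\dots,y^a_d$ over $\Q$. This is a polynomial identity with integer coefficients, so it holds over every ring. Thus $T^{\wedge d}$ is a well-defined $k$-linear form on $\bigwedge^dL$. For $d=0$ it is the product of $k$ scalars.

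\begin{lem}\label{lem:hyper}
Let $d\ge1$.

{\upshape(1)} If $T(y,\cdot,\dots,\cdot)=0$, then $T^{\wedge d}$ vanishes whenever one of its arguments is of the form $y\wedge\theta$.

{\upshape(2)} For a linear form $\lambda$ and a scalar $\mu$,
\[
(T+\mu\lambda^{\otimes k})^{\wedge d}(\theta_1,\dots,\theta_k)=T^{\wedge d}(\theta_1,\dots,\theta_k)+\mu\,T^{\wedge(d-1)}(\iota_\lambda\theta_1,\dots,\iota_\lambda\theta_k).
\]
\end{lem}

\begin{proof}
In (1), every product in the defining sum has a zero factor. For (2) we may work over $\Q$ and expand the right side of \eqref{eq:full}. A term containing $\lambda^{\otimes k}$ twice vanishes, since $\theta_1$ is alternating. There are $d$ terms containing it once. As $k$ is even, each of them equals $\mu\,T^{\otimes(d-1)}(\iota_\lambda\theta_1,\dots,\iota_\lambda\theta_k)$. Now divide by $d!$.
\end{proof}

Let $L$ have the basis $e_1,\dots,e_n$, and put $\omega=e_1\wedge\dots\wedge e_n$. For linear forms $\lambda_1,\dots,\lambda_s$, we define the \emph{bordered hyperdeterminant}
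\[
\Det_T(\lambda_1,\dots,\lambda_s):=T^{\wedge(n-s)}(\theta,\dots,\theta),\qquad\theta=\iota_{\lambda_1}\dotsb\iota_{\lambda_s}\omega .
\]
It does not depend on the order of the $\lambda_i$.

We shall use the form $E=E_k$ for which $E(e_{j_1},\dots,e_{j_k})$ is $1$ if the indices are distinct and $0$ otherwise. With variables $\xi_1,\dots,\xi_n$, put
\[
u=\sum_{j\le m}\xi_je_j^*,\qquad v=\sum_{j>m}\xi_je_j^*,\qquad\one=\sum_{j=1}^ne_j^*,\qquad
D_{n,k}(\xi):=\Det_E(u,v,\one).
\]
Then $D_{n,k}\in\Z[\xi]$ is homogeneous of degree $k$ in $\xi_1,\dots,\xi_m$, and also of degree $k$ in $\xi_{m+1},\dots,\xi_n$.

\begin{dfn}
For a polynomial $g(\xi)$, let $\av g$ be the value of $g(\partial/\partial\xi)\,\pi(\xi)^2$ at $\xi=(1,\dots,1)$. We put
\[
\Lambda_{n,k}:=\av{D_{n,k}} .
\]
\end{dfn}

This integer has the following combinatorial meaning.

\begin{lem}\label{lem:arrays}
Consider the $k\times n$ arrays $A$ whose rows are permutations of $[n]$ and which satisfy these conditions:
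\begin{enumerate}
\item[{\upshape(a)}] none of the first $n-3$ columns contains a repeated entry;
\item[{\upshape(b)}] the entries of column $n-2$ are at most $m$, those of column $n-1$ are greater than $m$, and no entry occurs more than twice in these two columns.
\end{enumerate}
Let $\sgn A$ be the product of the signs of the rows, and let $\delta(A)$ be the number of distinct entries in columns $n-2$ and $n-1$. Then
\[
(n-3)!\,\Lambda_{n,k}=\sum_A\sgn(A)\,2^{\delta(A)} .
\]
\end{lem}

\begin{proof}
Up to sign, $\iota_u\iota_v\iota_\one\omega$ is the tensor
\[
\sum_{\sigma\in\sym n}\sgn(\sigma)\,u(e_{\sigma(n-2)})\,v(e_{\sigma(n-1)})\;e_{\sigma(1)}\otimes\dots\otimes e_{\sigma(n-3)} .
\]
Insert $k$ copies of it into \eqref{eq:full}. The factors $E$ impose (a). The derivatives of $\xi_j^2$ at $1$ of orders $0,1,2,3,\dots$ are $1,2,2,0,\dots$, which gives (b) and the weight $2^{\delta(A)}$.
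\end{proof}

\section{A congruence in every even order}\label{sec:general}

In this section $p$ is a prime with $m<p\le n-3$, and $k=n-p+1$. Thus $k$ is even, $4\le k\le p-1$, and $p\nmid n$. For $g\in\Z[\xi]$ we put
\[
h(g):=[(\eta_1\dotsb\eta_r)^{p-1}]\;g(\eta Y_0).
\]
Let $T_\xi$ be the $k$-th derivative of $\pi$ at $\xi$. This is the symmetric $k$-linear form given by
\[
T_\xi(e_{j_1},\dots,e_{j_k})=\frac{\partial^k\pi}{\partial\xi_{j_1}\dotsb\partial\xi_{j_k}}(\xi).
\]
Put $\omega_W=\iota_{z_1}\iota_{z_2}\omega$. Up to sign, this is the exterior product of the rows of $Y_0$. We define
\[
B(\xi):=\xi_{k+1}\dotsb\xi_n\;T_\xi^{\wedge(n-3)}(\iota_{e_1^*}\omega_W,\dots,\iota_{e_k^*}\omega_W)\in\Z[\xi].
\]

\begin{lem}\label{lem:step1}
We have $I_n\equiv(n)_k\,(n-3)!\;h(B)\pmod{p^3}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:commute}, $I_n=(n)_k\,\Omega^{p-1}F$, where
\[
F=\ell_{k+1}(x_1)\dotsb\ell_n(x_1)\;\Omega_{\ell_1}\dotsb\Omega_{\ell_k}\prod_{i=2}^rP(x_i).
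\]
The polynomial $F$ has integer coefficients and degree $p-1$ in each row. Each $\Omega_{\ell_a}$ is alternating in the rows $2,\dots,r$, and $k$ is even, so $F$ is symmetric in these rows. There are $n-3\ge p$ of them, and Lemma \ref{lem:p2} applies. Since $r$ is even and $p$ divides $(n)_k$, we get
\[
I_n\equiv(n)_k\,[(\eta_1\dotsb\eta_r)^{p-1}]F(\eta,\dots,\eta)\pmod{p^3}.
\]
Regard the rows $x_i$ as points of $W$. Up to a sign independent of $a$, the operator $\Omega_{\ell_a}$ is obtained from the alternating tensor $\iota_{e_a^*}\omega_W$ by letting its $i$-th factor act as a directional derivative in $x_{i+1}$. The $k$-th derivative of $P$ at $\eta$ is the restriction of $T_{\eta Y_0}$ to $W$. Hence \eqref{eq:full} gives
\[
F(\eta,\dots,\eta)=(n-3)!\,B(\eta Y_0),
\]
which proves the lemma.
\end{proof}

Both $(n)_k$ and $(n-3)!$ are divisible by $p$. It therefore suffices to know $h(B)$ modulo $p$.

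\begin{lem}\label{lem:step2}
After the substitution $\xi=\eta Y_0$, the equality
\[
B=n^{-k}\,\pi^{p-3}\,D_{n,k}
\]
holds in $\F_p[\eta]$.
\end{lem}

\begin{proof}
We first work over $\Z[\xi_1^{\pm1},\dots,\xi_n^{\pm1}]$. Let $g$ be the diagonal map $e_j\mapsto\xi_j^{-1}e_j$. Then
\[
T_\xi(y^1,\dots,y^k)=\pi(\xi)\,E(gy^1,\dots,gy^k).
\]
We have $g\omega=\pi^{-1}\omega$ and $g\circ\iota_\lambda=\iota_{\lambda g^{-1}}\circ g$. Moreover $z_1g^{-1}=u$, $z_2g^{-1}=v$ and $e_a^*g^{-1}=\xi_ae_a^*$. With $\theta=\iota_u\iota_v\omega$, it follows that
\[
g\,\iota_{e_a^*}\omega_W=\xi_a\,\pi^{-1}\,\iota_{e_a^*}\theta .
\]
Since $(n-3)-k+1=p-3$, we obtain the polynomial identity
\begin{equation}\label{eq:B}
B=\pi^{p-3}\,E^{\wedge(n-3)}(\iota_{e_1^*}\theta,\dots,\iota_{e_k^*}\theta).
\end{equation}

Now substitute $\xi=\eta Y_0$ and reduce modulo $p$. The vector $\ve=e_1+\dots+e_n$ then satisfies
\[
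u(\ve)=z_1(\xi)=0,\qquad v(\ve)=z_2(\xi)=0,\qquad E_k(\ve,\cdot,\dots,\cdot)=(n-k+1)E_{k-1}=0 .
\]
The linear form $\lambda_a=e_a^*-n^{-1}\one$ also vanishes on $\ve$. As $\omega=\ve\wedge e_2\wedge\dots\wedge e_n$, we have
\[
\iota_{\lambda_a}\theta=-\ve\wedge\iota_{\lambda_a}\iota_u\iota_v(e_2\wedge\dots\wedge e_n).
\]
By Lemma \ref{lem:hyper}\,(1), we may therefore replace each $e_a^*$ in \eqref{eq:B} by $n^{-1}\one$. This gives the assertion.
\end{proof}

\begin{lem}\label{lem:step3}
Let $g\in\Z[\xi]$ be homogeneous of degree $k$ in each of the two groups of variables $\xi_1,\dots,\xi_m$ and $\xi_{m+1},\dots,\xi_n$. Then
\[
h(\pi^{p-3}g)\equiv2^{-n}\av g\pmod p .
\]
\end{lem}

\begin{proof}
We may assume that $g=\xi^\alpha$. Put $\beta_j=p-3+\alpha_j$ and $\gamma_j=p-1-\beta_j=2-\alpha_j$. The number $h(\xi^\beta)$ is a product of two factors, one for each group of variables. The first is
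\[
[(\eta_1\dotsb\eta_{m-1})^{p-1}]\;\eta_1^{\beta_1}\dotsb\eta_{m-1}^{\beta_{m-1}}(-\eta_1-\dots-\eta_{m-1})^{\beta_m}.
\]
The degrees match, because $\beta_1+\dots+\beta_m=m(p-3)+k=(m-1)(p-1)$. So this factor is zero if $\gamma_j<0$ for some $j<m$, and otherwise it equals
\[
\frac{(-1)^{\beta_m}\beta_m!}{\gamma_1!\dotsb\gamma_{m-1}!}.
\]
The denominator is prime to $p$. If $\gamma_m<0$, the numerator is divisible by $p$. If $\gamma_m\ge0$, the numerator is congruent to $-1/\gamma_m!$ by Wilson's theorem. The second group of variables is treated in the same way. Hence, modulo $p$, $h(\xi^\beta)$ is $\prod_j1/(2-\alpha_j)!$ if all $\alpha_j\le2$, and zero otherwise. This is $2^{-n}\av{\xi^\alpha}$.
\end{proof}

\begin{thm}\label{thm:general}
Let $n$ be even, let $p$ be a prime with $n/2<p\le n-3$, and put $k=n-p+1$. Then
\[
\AT(n)\equiv(-1)^{\frac{p+1}2}\,\frac{((k-2)!!)^2\,(k-4)!}{(k-1)^k}\;p^3\,\Lambda_{n,k}\pmod{p^4}.
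\]
In particular, the Alon--Tarsi conjecture holds in order $n$ if $p\nmid\Lambda_{n,k}$.
\end{thm}

\begin{proof}
Since $m<p\le n$, the prime $p$ divides $\binom nm$. Theorem \ref{thm:reduction} and Lemmas \ref{lem:step1}, \ref{lem:step2} and \ref{lem:step3} therefore give
\begin{equation}\label{eq:raw}
\AT(n)\equiv\frac{n!}{m!^2}\,(n)_k\,(n-3)!\;n^{-k}\,2^{-n}\,\Lambda_{n,k}\pmod{p^4}.
\end{equation}
By Wilson's theorem,
\[
n!\equiv-p\,(k-1)!,\qquad(n)_k\equiv p\,(k-1)!,\qquad(n-3)!\equiv-p\,(k-4)!\pmod{p^2}.
\]
Modulo $p$ we have $n\equiv k-1$ and $2^n\equiv2^k$. Since $m=\frac{p-1}2+\frac k2$, we also have
\[
m!^2\equiv\Bigl(\frac{p-1}2\Bigr)!^2\,\frac{((k-1)!!)^2}{2^k}\equiv(-1)^{\frac{p+1}2}\frac{((k-1)!!)^2}{2^k}\pmod p.
\]
Substituting these into \eqref{eq:raw} and using $(k-1)!/(k-1)!!=(k-2)!!$, we get the congruence. Its rational factor is a unit at $p$, because $k<p$.
\end{proof}

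\begin{rem}
The same calculation recovers Drisko's theorem. For $n=p+1$ and $k=2$, we use Theorem \ref{thm:Glynn} in place of Lemma \ref{lem:p2}, and obtain \eqref{eq:raw} modulo $p^3$. On $\ker\one$ the form $E_2$ is the negative of the standard inner product. So $D_{n,2}$ is the negative of the Gram determinant of $u,v,\one$, and $\Lambda_{n,2}=n^2(n-2)\equiv-1\pmod p$. This yields \eqref{eq:Drisko}, including its sign.
\end{rem}

\section{The order $p+3$ and Euler's factorial series}\label{sec:p+3}

We now evaluate $\Lambda_{n,4}$ exactly, working over $\R$. Let $(\,,\,)$ be the standard inner product on $\R^n$ and on its dual, and put
\[
S(y^1,y^2,y^3,y^4)=(y^1,y^2)(y^3,y^4)+(y^1,y^3)(y^2,y^4)+(y^1,y^4)(y^2,y^3).
\]

\begin{lem}\label{lem:Gauss}
Let $\Gamma$ be the Gram determinant of the linear forms $\lambda_1,\dots,\lambda_s$, and let $d=n-s\ge0$. Then
\[
\Det_S(\lambda_1,\dots,\lambda_s)=\frac{(d+2)!}2\,\Gamma^2 .
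\]
\end{lem}

\begin{proof}
Both sides vanish if the forms are dependent. Otherwise
\[
\iota_{\lambda_1}\dotsb\iota_{\lambda_s}\omega=\pm\sqrt\Gamma\,\theta,
\]
where $\theta$ is the exterior product of an orthonormal basis of their common kernel. The form $S$ is the fourth moment tensor of a standard Gaussian vector. By \eqref{eq:full}, $d!\,S^{\wedge d}(\theta,\theta,\theta,\theta)$ is therefore the expectation of $\det(N)^4$, where $N$ is a $d\times d$ matrix with independent standard Gaussian entries. By the Gram--Schmidt process, $\det(N)^2$ is a product of independent $\chi^2$-variables with $1,\dots,d$ degrees of freedom. The expectation is thus $\prod_{i=1}^di(i+2)=d!\,(d+2)!/2$.
\end{proof}

\begin{prop}\label{prop:Lambda4}
For every even $n=2m\ge4$,
\[
\Lambda_{n,4}=8m^2(m-1)^2\sum_{t=4}^n\binom{n-4}{t-4}(-6)^{n-t}\,(t-1)!\,(t^2-8t+24).
\]
\end{prop}

\begin{proof}
Write $s_i=\sum_jy_j^i$. Newton's identity gives
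\[
E_4(y,y,y,y)=s_1^4-6s_1^2s_2+8s_1s_3+3s_2^2-6s_4 .
\]
Hence $E_4$ and $S-6\sum_j(e_j^*)^{\otimes4}$ have the same restriction to $\ker\one$. The element $\iota_u\iota_v\iota_\one\omega$ lies in $\bigwedge^{n-3}\ker\one$. Applying Lemma \ref{lem:hyper}\,(2) once for each $j$, and then Lemma \ref{lem:Gauss}, we obtain
\begin{equation}\label{eq:D4}
\begin{split}
D_{n,4}&=\sum_{J\subset[n],\ |J|\ge3}(-6)^{n-|J|}\Det_S\bigl(u,v,\one,(e_j^*)_{j\notin J}\bigr)\\
&=\sum_{J\subset[n],\ |J|\ge3}(-6)^{n-|J|}\,\frac{(|J|-1)!}2\,\Gamma_J^2 ,
\end{split}
\end{equation}
where $\Gamma_J$ is the Gram determinant of the restrictions of $u,v,\one$ to $\R^J$.

Fix $J$. Put $J'=J\cap[m]$ and $J''=J\setminus[m]$, and let $i=|J'|$, $j=|J''|$ and $t=i+j$. With $a_s=\sum_{l\in J'}\xi_l^s$ and $b_s=\sum_{l\in J''}\xi_l^s$, we have
\[
\Gamma_J=\det\begin{pmatrix}a_2&0&a_1\\0&b_2&b_1\\a_1&b_1&t\end{pmatrix}=t\,a_2b_2-a_1^2b_2-a_2b_1^2 .
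\]
The operator $a_2(\partial)$ deletes one factor from $\prod_{l\in J'}\xi_l^2$ in all possible ways and multiplies by $2$. The operator $a_1(\partial)^s$, applied to a form of degree $e$ in the variables indexed by $J'$, multiplies its value at $(1,\dots,1)$ by $(e)_s$. Putting $\alpha=2i-3$, we find
\[
\av{a_2^2}=4i(i-1),\qquad\av{a_2a_1^2}=4i(i-1)\,\alpha,\qquad\av{a_1^4}=4i(i-1)\,\alpha(\alpha+2).
\]
The same formulas hold for the $b_s$, with $j$ and $\beta=2j-3$. The functional $\av{\,\cdot\,}$ is multiplicative on polynomials in disjoint sets of variables, and $\alpha+\beta=2t-6$. Therefore
\begin{align*}
\av{\Gamma_J^2}&=16\,i(i-1)j(j-1)\bigl\{t^2-2t(\alpha+\beta)+\alpha(\alpha+2)+\beta(\beta+2)+2\alpha\beta\bigr\}\\
&=16\,i(i-1)j(j-1)\,(t^2-8t+24).
\end{align*}
Finally, choosing first an ordered pair in each half of $[n]$, we see that
\[
\sum_{|J|=t}i(i-1)j(j-1)=m^2(m-1)^2\binom{n-4}{t-4}.
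\]
Substitution into \eqref{eq:D4} completes the proof.
\end{proof}

\begin{ex}
For $n=4$, the definition gives directly
\[
D_{4,4}=24\,\xi_1\xi_2(\xi_1-\xi_2)^2\,\xi_3\xi_4(\xi_3-\xi_4)^2.
\]
Hence $\Lambda_{4,4}=24\cdot(-8)^2=1536$. The proposition gives $8\cdot4\cdot3!\cdot8=1536$.
\end{ex}

Recall that $K_p=\sum_{j=0}^{p-1}j!\,6^{-j}$. This is a truncation of Euler's series $\sum j!\,x^j$ at $x=1/6$.

\begin{thm}\label{thm:p+3}
For every prime $p\ge5$,
\[
\AT(p+3)\equiv(-1)^{\frac{p+1}2}\,72\,p^3\,(4K_p-5)\pmod{p^4}.
\]
In particular, the Alon--Tarsi conjecture holds in order $p+3$ whenever $4K_p\not\equiv5\pmod p$.
\end{thm}

\begin{proof}
Let $n=p+3$. Modulo $p$ we have
\[
m\equiv\frac32,\qquad\binom{n-4}{t-4}=\binom{p-1}{t-4}\equiv(-1)^t,\qquad6^n\equiv6^4,
\]
and $(t-1)!\equiv0$ for $t>p$. Proposition \ref{prop:Lambda4} thus gives
\[
\Lambda_{n,4}\equiv\frac92\cdot6^4\,\Sigma,\qquad\Sigma:=\sum_{t=4}^p(t^2-8t+24)\frac{(t-1)!}{6^t}.
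\]
Put $g_t=(t-3)\,(t-1)!\,6^{1-t}$. The $t$-th term of $\Sigma$ equals $g_{t+1}-g_t+(t-1)!\,6^{1-t}$. Since $g_{p+1}\equiv0$ and $g_4=1/36$, we get
\[
\Sigma\equiv-\frac1{36}+K_p-\Bigl(1+\frac16+\frac1{18}\Bigr)=K_p-\frac54\pmod p .
\]
For $k=4$, the rational factor in Theorem \ref{thm:general} is $4/81$. As $\frac4{81}\cdot\frac92\cdot6^4=288$, the theorem follows.
\end{proof}

\begin{ex}[$p=5$]
We have $K_5\equiv4\pmod5$, so the theorem gives $\AT(8)\equiv3\cdot5^3\pmod{5^4}$. This agrees with the value known from enumeration (see \cite{Z,SW}),
\[
\AT(8)=8!\cdot7!\cdot6210846720=5^3\cdot10096988418736128 .
\]
\end{ex}

\begin{ex}[$p=23$]
Modulo $23$ we have $6^{-1}\equiv4$, and the terms of $K_{23}$ are
\[
1,\,4,\,9,\,16,\,3,\,14,\,14,\,1,\,9,\,2,\,11,\,1,\,2,\,12,\,5,\,1,\,18,\,5,\,15,\,13,\,5,\,6,\,22 .
\]
Their sum is $189\equiv5$. Since $72\cdot15\equiv-1\pmod{23}$, we obtain
\[
\AT(26)\equiv-23^3\pmod{23^4}.
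\]
\end{ex}

\begin{cor}\label{cor:92}
The Alon--Tarsi conjecture holds for every even $n\le92$. Consequently, for these $n$, any $n$ bases of an $n$-dimensional vector space of characteristic zero can be written as the rows of an $n\times n$ array in such a way that every column is a basis.
\end{cor}

\begin{proof}
By \cite{D1,G}, only the eight orders in the following table have to be considered. Each is of the form $p+3$. The terms $\tau_j$ of $K_p$ are computed in $\F_p$ from $\tau_0=1$ and $\tau_j=j\tau_{j-1}/6$, with the following results.
\[
\begin{array}{c|cccccccc}
n&26&34&50&56&64&76&86&92\\\hline
p&23&31&47&53&61&73&83&89\\
K_p\bmod p&5&18&44&18&42&60&37&12\\
(4K_p-5)\bmod p&15&5&30&14&41&16&60&43
\end{array}
\]
No entry of the last row is zero, so Theorem \ref{thm:p+3} gives $\AT(n)\ne0$. The second assertion is Rota's basis conjecture, which follows from $\AT(n)\ne0$ by \cite{HR,O}.
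\end{proof}

\begin{rem}
If $4K_p\equiv5\pmod p$, Theorem \ref{thm:p+3} says only that $p^4$ divides $\AT(p+3)$. One may then apply Theorem \ref{thm:general} with a smaller prime. If the residues $K_p$ behave randomly, there are about $\log\log x$ such exceptional primes up to $x$. This is only a heuristic. The question resembles Kurepa's problem \cite{Ku} on the residues of $\sum_{j<p}j!$, and we have no unconditional estimate.
\end{rem}

\appendix

\section{Appendix: Computation of $\Lambda_{n,k}$ for fixed $k$}

\begin{prop}
For fixed even $k$, the integer $\Lambda_{n,k}$ can be computed in time polynomial in $n$. Hence, for each fixed odd $c\ge3$, the residue of $\AT(p+c)$ modulo $p^4$ can be computed in time polynomial in the prime $p>c$.
\end{prop}

\begin{proof}
Take anticommuting variables $\chi_j^a$ $(j\in[n],\ a\in[k])$. For a nonempty set $C\subset[k]$, let $\chi_j^C$ be the product of the $\chi_j^a$ $(a\in C)$ in increasing order of $a$, and put
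\[
s'_C=\sum_{j\le m}\chi_j^C,\qquad s''_C=\sum_{j>m}\chi_j^C .
\]
In Lemma \ref{lem:arrays}, the conditions and the weight $2^{\delta(A)}$ are described by one weight function $\rho(j_1,\dots,j_k)$ for each column. Attach to the column the even element
\[
\sum_{j_1,\dots,j_k}\rho(j_1,\dots,j_k)\,\chi^1_{j_1}\dotsb\chi^k_{j_k}.
\]
The first $n-3$ columns give the same element $\psi_0$. Let $\psi_1,\psi_2,\psi_3$ be the other three. The lemma then says that $(n-3)!\,\Lambda_{n,k}$ is the coefficient of $\prod_j\chi_j^{[k]}$ in $\psi_0^{n-3}\psi_1\psi_2\psi_3$.

Each weight $\rho$ depends only on which indices coincide and on which of them are at most $m$. By M\"obius inversion on the partitions of $[k]$, each $\psi_i$ is a polynomial in the $s'_C$ and $s''_C$ with integer coefficients independent of $n$. Regard the $s'_C$ and $s''_C$ as free supercommuting variables, of the same parity as $|C|$, and expand the product. It has at most $(kn+1)^{2^{k+1}}$ terms.

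We now remove the indices $j$ one at a time. For $j\le m$, substitute $s'_C+\chi_j^C$ for $s'_C$ and take the coefficient of $\chi_j^{[k]}$. For $j>m$, do the same with $s''_C$. After $n$ steps, the constant term is the required coefficient. The degree never increases, and each step multiplies the sum of the absolute values of the coefficients by at most $2^{kn}$. So all the integers involved have polynomially many digits. The last assertion follows from Theorem \ref{thm:general} with $k=c+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} \textbf{12} (1992), 125--134.

\bibitem{BHP} R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} \textbf{83} (2001), 532--562.

\bibitem{B} J. Berndsen, \emph{Three problems in algebraic combinatorics}, Master's thesis, Eindhoven University of Technology, 2012.

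\bibitem{D1} A. A. Drisko, On the number of even and odd Latin squares of order $p+1$, \emph{Adv. Math.} \textbf{128} (1997), 20--35.

\bibitem{D2} A. A. Drisko, Proof of the Alon--Tarsi conjecture for $n=2^rp$, \emph{Electron. J. Combin.} \textbf{5} (1998), R28.

\bibitem{E} E. Ercan, Linear saturation for Rota's basis conjecture in every rank, and two copies in almost every even rank, arXiv:2612.11180.

\bibitem{FM} B. Friedman and S. McGuinness, The Alon--Tarsi conjecture: a perspective on the main results, \emph{Discrete Math.} \textbf{342} (2019), 2234--2253.

\bibitem{G} D. G. Glynn, The conjectures of Alon--Tarsi and Rota in dimension prime minus one, \emph{SIAM J. Discrete Math.} \textbf{24} (2010), 394--399.

\bibitem{HR} R. Huang and G.-C. Rota, On the relations of various conjectures on Latin squares and straightening coefficients, \emph{Discrete Math.} \textbf{128} (1994), 225--236.

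\bibitem{Ja} A. Jafari, The list edge-coloring conjecture for new infinite families, arXiv:2608.22895.

\bibitem{J} J. C. M. Janssen, On even and odd Latin squares, \emph{J. Combin. Theory Ser. A} \textbf{69} (1995), 173--181.

\bibitem{K} K. Kimoto, Wreath determinants, zonal spherical functions on symmetric groups and the Alon--Tarsi conjecture, \emph{Ryukyu Math. J.} \textbf{34} (2021).

\bibitem{KMW} K. Kimoto, S. Matsumoto and M. Wakayama, Alpha-determinant cyclic modules and Jacobi polynomials, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 6447--6473.

\bibitem{KW} K. Kimoto and M. Wakayama, Invariant theory for singular $\alpha$-determinants, \emph{J. Combin. Theory Ser. A} \textbf{115} (2008), 1--31; arXiv:math/0603699.

\bibitem{KL} S. Kumar and J. M. Landsberg, Connections between conjectures of Alon--Tarsi, Hadamard--Howe, and integrals over the special unitary group, \emph{Discrete Math.} \textbf{338} (2015), 1232--1238.

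\bibitem{Ku} D. Kurepa, On the left factorial function $!n$, \emph{Math. Balkanica} \textbf{1} (1971), 147--153.

\bibitem{NRR} H. Nyquist, S. O. Rice and J. Riordan, The distribution of random determinants, \emph{Quart. Appl. Math.} \textbf{12} (1954), 97--104.

\bibitem{O} S. Onn, A colorful determinantal identity, a conjecture of Rota, and Latin squares, \emph{Amer. Math. Monthly} \textbf{104} (1997), 156--159.

\bibitem{SW} D. S. Stones and I. M. Wanless, How not to prove the Alon--Tarsi conjecture, \emph{Nagoya Math. J.} \textbf{205} (2012), 1--24.

\bibitem{Z} P. Zappa, The Cayley determinant of the determinant tensor and the Alon--Tarsi conjecture, \emph{Adv. in Appl. Math.} \textbf{19} (1997), 31--44.

\end{thebibliography}

\end{document}
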